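\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ts}{\mathsf{ts}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\In}{\mathsf{in}}
\newcommand{\Out}{\mathsf{out}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\Forget}{\mathsf{Forget}}
\newcommand{\Rename}{\mathsf{Rename}}
\newcommand{\Sys}{\mathcal{S}}

\title{Optimal Tree Automata for Timed Systems with Open Guards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akshay, Gastin and Krishna showed that realizability of words with closed timing constraints is recognized by a tree automaton with $M^{O(K)}$ states. Here $K$ is the number of colors in the tree terms and all constants are below $M$. For open constraints, the known general method is exponential in $M$. We determine the least number of states for arbitrary intervals and all $K,M\ge2$, up to a constant factor in the base. It is $\Theta(KM)^{K-1}$ for $M\ge4$, $\Theta(K/\log K)^{K-1}$ for $M=3$, and $\Theta(1)^{K-1}$ for $M=2$. For closed intervals it is $\Theta(M)^{K-1}$. As an application, emptiness of timed systems with stacks and queues under a tree-width bound is \textsc{ExpTime}-complete, with arbitrary guards and constants in binary.
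\end{abstract}

\section{Introduction}

Since the work of Alur and Dill~\cite{AD94}, timed systems have mostly been analyzed through finite abstractions of their configurations. Akshay, Gastin and Krishna~\cite{AGK18} proposed a different route for systems with unbounded storage. They view a behavior as a \emph{word with timing constraints} (TCW), describe this graph by a tree term with $K$ colors, and let a tree automaton check that the constraints are \emph{realizable} by time-stamps. This automaton does not depend on the system, and its size governs the cost of the method. Their main theorem~\cite[Theorem~4.2]{AGK18} builds it with $M^{O(K)}$ states, where $M$ exceeds all constants. The theorem has two hypotheses: all intervals are \emph{closed}, and the term is \emph{monotonic}, meaning that colors are ordered like the points that carry them.

The refinements in~\cite{AGKS17,AGKR20} also assume closed intervals, for which integer time-stamps suffice. Open intervals were handled by Akshay, Gastin, Jug\'e and Krishna~\cite{AGJK19}. They define realizability in a dynamic logic by a formula of size polynomial in $M$, and apply an exponential-time satisfiability procedure. The resulting bound is exponential in a polynomial of $M$, hence doubly exponential for binary constants. To our knowledge this is the best general bound, and no lower bound on the size of the automaton has been given.

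Our contribution is to remove both hypotheses and to find what each one costs. Let $N(K,M)$ be the least number of states of a nondeterministic tree automaton accepting the monotonic terms that denote realizable TCWs, with arbitrary intervals. Precise definitions are in Section~\ref{sec:graphs}.

\begin{theorem}\label{thm:main}
For all $K,M\ge2$, with absolute implied constants,
\[
N(K,M)^{1/(K-1)}=
\begin{cases}
\Theta(1) & \text{if } M=2,\\
\Theta(K/\log K) & \text{if } M=3,\\
\Theta(KM) & \text{if } M\ge4.
\end{cases}
\]
If only closed intervals are allowed, the corresponding quantity is $\Theta(M)$. If monotonicity is not required, each of these four values is multiplied by $\Theta(K)$.
\end{theorem}

Thus open intervals leave the exponent of $M$ unchanged. For $M\ge4$ they cost a factor $K!$, up to $2^{O(K)}$, which is the price of storing the order of the fractional parts of $K$ time-stamps. This order matters only if both a subterm and the rest of the term can observe it, so both must carry it across stretches of time that belong to the other. With the constant $3$ they can do so freely. With constants up to $2$ the stretches must alternate once per time unit, which uses up colors. With constants up to $1$ it cannot be done at all.

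We first build an automaton for all $M$ (Section~\ref{sec:valid}), then smaller ones for $M\le3$ (Section~\ref{sec:small}), and then prove the matching lower bounds (Section~\ref{sec:lower}). In Section~\ref{sec:sys} we turn to timed systems with several stacks and queues. We decide emptiness under a tree-width bound in time polynomial in $M$ when the width and the number of clocks are fixed, and in \textsc{ExpTime} in general. For a single stack, \textsc{ExpTime} bounds were already known~\cite{AAS12,CL21}.

Several ingredients come from earlier work. Splitting time-stamps into integer parts and an order on fractional parts is the region idea of~\cite{AD94}. Clemente and Lasota~\cite{CL18} exploit the homogeneity of the cyclic order of fractional parts for one stack. Gluing solutions along a tree decomposition is standard for constraints over such structures~\cite{BD13}. Long delays are truncated in~\cite{AGK18,AGJK19}. The case $M=2$ is close in spirit to the Scott--Suppes theorem on semiorders~\cite{SS58}, and our lower bounds use the fooling set method~\cite{Bir92}.

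\section{Graphs for behaviors of timed systems}\label{sec:graphs}

Fix $K,M\ge2$. An \emph{interval} has endpoints in $\{0,\dots,M-1\}\cup\{\infty\}$, and each finite endpoint may be included or not. It is \emph{closed} if its finite endpoints are included. Logarithms are in base $2$, and $\{x\}$ is the fractional part of $x$.

\subsection{Preliminaries: timing constraints and tree terms}

\begin{definition}
A \emph{TCW} is a finite directed multigraph with two kinds of edges. The \emph{successor edges} $u\to v$ form a simple path through all points, which orders them. Each \emph{timing edge} $u\curvearrowright^I v$ has $u<v$ and carries an interval $I$. A \emph{realization} is a non-decreasing real-valued map $\ts$ on the points with $\ts(v)-\ts(u)\in I$ for each timing edge. The TCW is \emph{realizable} if it has a realization.
\end{definition}

Letters on the points play no role, so we omit them. \emph{Terms} with colors $i,j\in\{1,\dots,K\}$ are given by
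\[
\tau::=(i)\mid \Add^{\to}_{i,j}\tau\mid \Add^{I}_{i,j}\tau\mid \Forget_i\tau\mid \Rename_{i,j}\tau\mid \tau\oplus\tau .
\]
A term denotes a graph in which some points carry distinct colors, the \emph{active} ones. The leaf $(i)$ is a point of color $i$. The operation $\Add$ inserts a new edge between two distinct active colors, $\Forget_i$ removes the active color $i$ from its point, and $\Rename_{i,j}$ exchanges the active color $i$ with $j$. Finally, $\oplus$ takes the disjoint union and fuses points of equal color. These terms denote exactly the graphs of tree-width less than $K$~\cite{CE12}.

A term is \emph{special} if the operands of each $\oplus$ have disjoint active colors. Special terms are those read by the automaton of~\cite[Section~4]{AGK18}, where timing edges may likewise be added at any node. Theorem~\ref{thm:main} holds both for special terms and for general terms. Indeed, our automata store the active colors, so they can test disjointness, and our lower bounds use only special terms.

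A term is \emph{valid} if it denotes a TCW whose colored points are exactly its first and last point. A valid term is \emph{monotonic} if, in every subterm, the order of the active colors is the order of their points in this TCW. It is \emph{realizable} if the TCW is. So $N(K,M)$ refers to the language of realizable monotonic terms.

A \emph{tree decomposition} of a set is a covering by \emph{bags}, indexed by the nodes of a tree, such that the nodes whose bags contain a given element form a subtree. The sets of colored points of the subterms of a term are such bags. The ends of each edge share a bag, and of two adjacent bags one contains the other.

\begin{lemma}\label{lem:amalg}
Let each bag of a tree decomposition of a finite set $V$ carry a total preorder, and let adjacent bags agree on their intersection. Then some map $f\colon V\to(0,1)$ induces all these preorders.
\end{lemma}
\begin{proof}
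Visit the tree from the root downwards. The elements of a bag that already have a value are those shared with the parent, and they are correctly ordered. Since $(0,1)$ is dense and has no endpoints, the others can be placed as required.
\end{proof}

In~\cite{AGK18} monotonicity is syntactic: renamings preserve the order of active colors, and edges go to a larger color, the next active one for successor edges. On valid terms this agrees with our definition. One direction is immediate. For the other, Lemma~\ref{lem:amalg} merges the orders of the colors into a map that increases along successor edges, and hence gives the order of the TCW.

\subsection{Shapes of terms}

A \emph{shape} $(P,\lhd,\In,\Out)$ consists of a nonempty set $P$ of colors, a linear order $\lhd$ on $P$, and two subsets of $P$. The subsets record which colored points already have an incoming or an outgoing successor edge. The \emph{shape automaton} has the shapes as states and works bottom-up as follows.
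\begin{itemize}
\item At $(i)$ it sets $P=\{i\}$ and $\In=\Out=\emptyset$. At $\Rename_{i,j}$ it renames the shape.
\item At $\Add^I_{i,j}$ it requires $i\lhd j$. At $\Add^\to_{i,j}$ it requires $i\lhd j$, $i\notin\Out$ and $j\notin\In$, and puts $i$ in $\Out$ and $j$ in $\In$.
\item At $\Forget_i$ it requires $i\in\In\cap\Out$ and deletes $i$.
\item At $\oplus$ it requires $\In_1\cap\In_2=\Out_1\cap\Out_2=\emptyset$, takes unions, and guesses a linear order extending $\lhd_1$ and $\lhd_2$.
\end{itemize}
It accepts if $P$ is a singleton and $\In=\Out=\emptyset$, or if $P=\{i,j\}$ with $i\ne j$, $\Out=\{i\}$ and $\In=\{j\}$.

\begin{lemma}\label{lem:shape}
The shape automaton accepts exactly the valid terms. In an accepting run, each order $\lhd$ is the order of the colored points in the TCW.
\end{lemma}
\begin{proof}
On a valid term, guess the true orders. Conversely, in an accepting run Lemma~\ref{lem:amalg} gives a map that induces all orders $\lhd$ and increases along all edges. So the graph is acyclic. Each point has at most one incoming and one outgoing successor edge, and exactly one point has no incoming one. Hence these edges form a single path, and the remaining assertions follow.
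\end{proof}

Keeping only the shapes in which $\lhd$ is the natural order gives an automaton for the monotonic terms. There are at most $5^K$ such shapes, and at most $5^KK!$ shapes in all.

Let $\sigma$ be a subterm of a valid term, with colored points $p_1<\dots<p_r$. Its \emph{gaps} are the paths of the TCW from $p_i$ to $p_{i+1}$, without their two end points. An uncolored point of $\sigma$ has both its successor edges in $\sigma$, and a point outside $\sigma$ has neither. This has the following consequences.
\begin{itemize}
\item[(G1)] If the color of $p_i$ is in $\Out$, the gap after $p_i$ lies entirely in $\sigma$, and we call it \emph{solid}. Otherwise none of its points or successor edges is in $\sigma$. Every uncolored point of $\sigma$ lies in a solid gap.
\item[(G2)] In $\sigma_1\oplus\sigma_2$, a solid gap of one operand contains no point of the other. The solid gaps of the two operands are distinct solid gaps of the result.
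\end{itemize}

\section{Tree automata for validity}\label{sec:valid}

\begin{theorem}\label{thm:upper}
The realizable monotonic terms are recognized by a tree automaton with at most $10^KK!\,(M+1)^{K-1}$ states. For closed intervals, $5^K(M+1)^{K-1}$ states suffice. For all realizable terms, $K!$ times as many states suffice.
\end{theorem}

We first describe what is stored about time. A \emph{profile} on a finite linearly ordered set $B$ consists of a total preorder $\preceq$ on $B$ and numbers $d(u,v)\in\{0,\dots,M\}$ for $u\le v$, such that $d(u,u)=0$ and
\[
d(u,w)=\min\bigl(M,\ d(u,v)+d(v,w)\bigr)\qquad(u\le v\le w).
\]
The map $d$ is determined by its values on consecutive elements. So there are at most $2^{r-1}r!\,(M+1)^{r-1}$ profiles on $r$ elements. A non-decreasing map $\ts$ \emph{induces} the profile given by
\[
d(u,v)=\min\bigl(M,\lfloor\ts(v)\rfloor-\lfloor\ts(u)\rfloor\bigr),\qquad
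u\preceq v\iff\{\ts(u)\}\le\{\ts(v)\}.
\]
For $u\le v$, let $\delta(u,v)$ be $d(u,v)+\frac12$ if $u\prec v$, let it be $d(u,v)-\frac12$ if $v\prec u$, and let it be $d(u,v)$ otherwise. If $\ts$ induces the profile, then
\begin{equation}\label{eq:delta}
\ts(v)-\ts(u)\text{ and }\delta(u,v)\text{ compare in the same way with each integer $c$, $|c|<M$.}
\end{equation}
Indeed, if $d(u,v)<M$, the two numbers are the same integer or lie in the same open unit interval between integers. If $d(u,v)=M$, both exceed $M-1$.

\begin{lemma}\label{lem:glue}
Let $V$ be a finite linearly ordered set, with a tree decomposition in which consecutive elements share a bag. Let each bag carry a profile. Assume that adjacent bags agree on their intersection, and that $\delta(u,v)\ge0$ whenever $u<v$ are consecutive in $V$. Then some non-decreasing map $\ts\colon V\to\R$ induces all these profiles.
\end{lemma}
\begin{proof}
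The bags containing two given elements form a subtree, so $d(u,v)$ and $\delta(u,v)$ do not depend on the bag. Let $f$ be given by Lemma~\ref{lem:amalg} for the preorders $\preceq$. Let $n(v)$ be the sum of $d$ over all consecutive pairs up to $v$, and put $\ts=n+f$. This map is non-decreasing by the assumption on $\delta$, and its fractional parts are correctly ordered.

It remains to show that $d(u,v)=\min(M,n(v)-n(u))$ whenever $u<v$ share a bag. We use induction on the number of elements between $u$ and $v$. If there is none, this is the definition of $n$. Otherwise consider the nodes whose bag contains $u$, those whose bag contains $v$, and those whose bag contains an element strictly between. As consecutive elements share a bag, these are three subtrees which meet pairwise. By the Helly property of subtrees they have a common node. Its bag contains $u$, $v$ and some $w$ with $u<w<v$. The induction hypothesis for $(u,w)$ and $(w,v)$ gives the result.
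\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
A state is a shape together with a profile on $(P,\lhd)$. The shape evolves as before. The profile is renamed at $\Rename$, restricted at $\Forget$, and kept at $\Add$. At $\oplus$ the automaton guesses a profile that restricts to those of the operands. At $\Add^I_{i,j}$ it requires $\delta(i,j)\in I$, and at $\Add^\to_{i,j}$ it requires $\delta(i,j)\ge0$. Acceptance depends only on the shape.

If a term is realizable, the profiles induced by a realization give an accepting run, by~\eqref{eq:delta}. Conversely, an accepted term is valid by Lemma~\ref{lem:shape}. Lemma~\ref{lem:glue} gives a non-decreasing map inducing all guessed profiles, and it satisfies all timing edges by~\eqref{eq:delta}.

If all intervals are closed and $\ts$ is a realization, then so is $\lfloor\ts\rfloor$ (see~\cite[Lemma~4.1]{AGK18}). So in this case we keep only profiles whose preorder has one class. Multiplying the numbers of shapes and profiles gives the bounds.
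\end{proof}

\section{Tree automata for small constants}\label{sec:small}

In this section $M\in\{2,3\}$. We show that much of the order of fractional parts can then be discarded.

\begin{theorem}\label{thm:small}
We have $N(K,2)\le2^{O(K)}$ and $N(K,3)\le2^{O(K)}(K/\log K)^K$. For all realizable terms, $K!$ times as many states suffice.
\end{theorem}

Fix a shape with $r$ colors, listed in the order $\lhd$. A \emph{placement} is a tuple $a=(a_1\le\dots\le a_r)$ of reals. Let $A=\{a_1,\dots,a_r\}$. Let $U$ be the union of the open intervals $(a_i,a_{i+1})$ for which the $i$-th color is in $\Out$; these correspond to the solid gaps. With $\triangle$ for symmetric difference, put
\[
D=\begin{cases}
A\cup(A-1)&\text{if }M=2,\\
A\cup(A-1)\cup\bigl(U\,\triangle\,(U-1)\bigr)&\text{if }M=3.
\end{cases}
\]
The set $D$ is closed and bounded, and its boundary lies in $A\cup(A-1)$. We write $a\approx a'$ if there is an increasing bijection $\psi\colon\R\to\R$ with
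\[
\psi(a_i)=a'_i\ \text{ for all }i,\qquad \psi(x+1)=\psi(x)+1\ \text{ for all }x\in D .
\]
Such a map sends $A$, $A-1$, $U$ and $U-1$, and hence $D$, onto their counterparts for $a'$. So $\approx$ is an equivalence relation.

A state of our automaton is a shape together with a class of placements. At a leaf there is only one class. At any other node, the shapes must follow the shape automaton and there must be a \emph{witness}. This is a non-decreasing assignment $a$ of reals to the colors active in the operands, whose placements for each operand and for the result lie in the given classes. At $\Add^I_{i,j}$ the witness must also satisfy $a(j)-a(i)\in I$. Acceptance depends only on the shape. Theorem~\ref{thm:small} follows from the next two lemmas.

\begin{lemma}\label{lem:smallcorrect}
This automaton accepts exactly the realizable terms.
\end{lemma}
\begin{proof}
A realization provides classes and witnesses at all nodes. Conversely, fix an accepting run, so that the term is valid. A \emph{solution} of a subterm is a non-decreasing map on its points that satisfies its timing edges. We show by induction that each subterm $\sigma$ has a solution whose placement is in the class given by the run. At the root this is a realization. The case of a leaf is clear.

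Let $\sigma$ have operands $\sigma_j$, where $j=1$ or $j\in\{1,2\}$. Let $a$ be a witness and $A$ its set of values. Write $A_j,U_j,D_j$ for the sets attached to its placement for $\sigma_j$. By (G2), the sets $U_j$ are disjoint from each other and from $A$. By induction, $\sigma_j$ has a solution $\ts_j$, and some map $\psi_j$ as in the definition of $\approx$ carries the placement of $a$ for $\sigma_j$ to that of $\ts_j$.

For a point $v$ of $\sigma_j$, put $\xi(v)=\psi_j^{-1}(\ts_j(v))$. This equals $a$ on colored points, so it is well defined on $\sigma$. By (G1) and (G2), $\xi$ is non-decreasing and maps the points of $\sigma_j$ into $U_j\cup A_j$.

\smallskip\noindent\emph{A common unit of time.}
Let $T(x)=x+1$ and $T_j=\psi_j^{-1}\circ T\circ\psi_j$. Then $T_j(x)>x$ for all $x$, and $T_j=T$ on $D_j$. The set $E_j=U_j\cap(U_j-1)$ is a finite union of bounded open intervals with endpoints in $A_j\cup(A_j-1)\subseteq D_j$. So $T_j$ and $T$ give each of these intervals the same image. Define $S$ to be $T_j$ on each $E_j$, and $T$ elsewhere. Then $S$ is an increasing bijection of $\R$ with $S(x)>x$, and $S=T$ on $A\cup(A-1)$.

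As $S$ has no fixed point, the intervals $[S^n(0),S^{n+1}(0))$, $n\in\mathbb Z$, partition $\R$. An increasing bijection from $[0,S(0))$ to $[0,1)$ therefore extends to an increasing bijection $\theta$ of $\R$ with $\theta(S(x))=\theta(x)+1$. We show that $\ts=\theta\circ\xi$ is the required solution.

\smallskip\noindent\emph{Timing edges of the operands.}
Let $u,v$ be points of $\sigma_j$, let $x=\xi(u)$ and $y=\xi(v)$, and let $0\le c<M$. The difference $\ts(v)-\ts(u)$ compares with $c$ as $y$ compares with $S^c(x)$. The difference $\ts_j(v)-\ts_j(u)$ compares with $c$ as $y$ compares with $T_j^c(x)$. So it suffices to show that $S^c(x)$ and $T_j^c(x)$ compare in the same way with $y$. This is trivial for $c=0$.

Both $S$ and $T_j$ agree with $T$ on $A_j-1$. Hence, for every real $w$, both $S(w)$ and $T_j(w)$ compare with the elements of $A_j$ as $w+1$ does. Since $y\in U_j\cup A_j$, it follows that
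\begin{equation}\label{eq:same}
\text{if $w+1\notin U_j$, then $S(w)$ and $T_j(w)$ compare in the same way with $y$.}
\end{equation}
If $x+1\in U_j$, then $x\in E_j\cup A_j$ and so $S(x)=T_j(x)$. With~\eqref{eq:same} this settles $c=1$.

Now let $c=2$, so $M=3$. Then $S=T_j$ on all of $U_j\cup A_j\cup(U_j-1)$. Indeed, an element of this set outside $E_j$ lies in $D_j$ and not in the set $E$ of the other operand, so both maps agree with $T$ there. In particular $S(x)=T_j(x)$; call this number $w$. Either $w+1\in U_j$ and $S(w)=T_j(w)$, or~\eqref{eq:same} applies. This settles $c=2$.

\smallskip\noindent\emph{A new timing edge.}
If $\sigma$ adds a timing edge from $u$ to $v$, then $x=\xi(u)$ and $y=\xi(v)$ lie in $A$. So $S(x)=x+1$ and $S^{-1}(y)=y-1$. Hence, for $c\le2$, the number $y$ compares with $S^c(x)$ as it does with $x+c$. The witness satisfies the edge, so $\ts$ does too.

\smallskip\noindent\emph{The class.}
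Let $U,D$ be the sets attached to the placement of $a$ for $\sigma$. Each $U_j$ is contained in $U$ and avoids $A$, so $E_j$ avoids $D$. Hence $S=T$ on $D$, that is, $\theta(x+1)=\theta(x)+1$ on $D$. So $\theta$ shows that the placement of $\ts$ is equivalent to that of $a$.
\end{proof}

\begin{lemma}\label{lem:count}
For each shape, $\approx$ has at most $2^{O(K)}$ classes if $M=2$, and at most $2^{O(K)}(K/\log K)^K$ classes if $M=3$.
\end{lemma}
\begin{proof}
A fixed number of sorted sequences of length at most $K$ can be interleaved, with ties, in $2^{O(K)}$ ways. For $M=2$ the class of $a$ is determined by the interleaving of $(a_i-1)_i$, $(a_i)_i$ and $(a_i+1)_i$. This proves the first bound.

Let $M=3$. Let $Y$ be the least set containing $A$ such that $x\in Y\Leftrightarrow x+1\in Y$ for all $x\in D$. It contains $A\pm1$. It is the disjoint union of at most $r$ finite \emph{lines}, that is, maximal progressions $y,y+1,\dots,y+m$ with $y,\dots,y+m-1\in D$. Their first elements form the set $F=Y\setminus(D+1)$, and their last elements form $L=Y\setminus D$. For $y\in Y$, let $\rk(y)$ be its rank in $Y$. The \emph{diagram} of $a$ consists of $|Y|$, the ranks of $a_1,\dots,a_r$, and the sets of ranks of $F$ and of $L$.

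\begin{claim}
Placements with the same diagram are equivalent.
\end{claim}
\noindent
Let $\psi$ be the increasing bijection between their sets $Y$, extended affinely between consecutive elements and by translations outside. It maps $a_i$ to $a'_i$. Adding $1$ is the unique increasing bijection from $Y\setminus L$ to $Y\setminus F$, so $\psi(y+1)=\psi(y)+1$ for $y\in Y\cap D$. Any other $x\in D$ lies in an open interval $J\subseteq D$ between consecutive elements of $Y$, and both ends of $J$ are in $D$. The interval $J+1$ contains no element of $Y$, by the closure property of $Y$. So $\psi(x+1)$ and $\psi(x)+1$ are affine on $J$ and agree at its ends. This proves the claim.

\smallskip
We now count diagrams. Call $c\in A$ a \emph{change} if $U$ lies on exactly one side of $c$, locally. Let $C$ be the set of changes and $h=|C|$. For $x\notin A\cup(A-1)$,
\begin{equation}\label{eq:parity}
x\in D\iff (x,x+1)\text{ contains an odd number of changes.}
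\end{equation}
So each line has at most $h$ elements in $D\setminus(A\cup(A-1))$. Therefore $|Y|\le r(h+3)$.

Fix the interleaving of the five sorted sequences $(a_i-1)_i$, $(a_i)_i$, $(a_i+1)_i$, $F$ and $L$. There are $2^{O(K)}$ choices. Let $Z\subseteq Y$ be the set of their values. The interleaving determines $C$. It also determines the following graph on $Z$, and the difference of ranks along each of its edges.
\begin{enumerate}
\item[(i)] Join $y$ to $y+1$ for each $y\in A\cup(A-1)$. The bijection from $Y\setminus L$ to $Y\setminus F$ gives
\[
\rk(y+1)-\rk(y)=|F\cap(-\infty,y+1]|-|L\cap(-\infty,y]| .
\]
\item[(ii)] Join consecutive elements $z<z'$ of $Z$ if $(z,z')$ avoids $D$ or avoids $D+1$. An element of $Y$ in $(z,z')$ would be in $L$ or $F$, so there is none, and $\rk(z')-\rk(z)=1$.
\end{enumerate}

\begin{claim}
This graph has at most $r-h/2+1$ connected components.
\end{claim}
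\noindent
Every component meets $A$. For $A\pm1$ this follows from (i). From an element of $L$, edges of type (ii) lead to a nearest point of $D$, which is in $A\cup(A-1)$. From an element of $F$ they lead in the same way to $A\cup(A+1)$.

Next, every change $c$ is connected to another change or to one of the two extreme elements of $Z$. If $c+1\in C$, use (i). Otherwise the parity in~\eqref{eq:parity} flips as $x$ passes $c$, so it is even on one side of $c$. Move from $c$ towards that side until the first element of $C\cup(C-1)$. The parity stays even, so we follow edges of type (ii). If there is no such element, we reach an extreme element of $Z$. If we stop at $c'$ or $c'-1$ with $c'\in C\setminus\{c\}$, we are connected to $c'$. Finally, we cannot stop at $c-1$. In that case $c$ would be the only change in $(c-1,c+1)$, and the parity on $(c-1,c)$ would be odd.

Thus at most two components contain exactly one change, and at most $h/2+1$ contain any. At most $r-h$ contain none. This proves the claim.

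\smallskip
The greatest element of $Y$ is in $L$, so the ranks on $Z$ determine the diagram. These ranks are determined by the rank of one fixed element in each component. The order of these elements is known. With $s$ components, the number of diagrams for the given interleaving is thus at most
\[
\binom{r(h+3)}{s}\le e^r(h+3)^s\le e^K(h+3)^{K-h/2+1}.
\]
The first inequality is $\binom ns t^s\le(1+t)^n\le e^{nt}$ with $t=1/(h+3)$.

Put $u=h+3\le K+3$ and $B=K/\log K$. It remains to bound $u^{K-u/2}$, since the leftover factor $u^{5/2}$ is $2^{O(K)}$. If $u\le B$, it is at most $B^K$. Otherwise $u=\lambda B$ with $\lambda>1$. Since $\log B\ge\frac14\log K$, we get
\[
u^{K-u/2}\le B^K\bigl(\lambda2^{-\lambda/8}\bigr)^K\le(5B)^K. \qedhere
\]
\end{proof}

\section{Bounding the number of states from below}\label{sec:lower}

\begin{theorem}\label{thm:lower}
A tree automaton for the realizable monotonic terms has at least
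\begin{enumerate}
\item $M^{K-1}$ states, even for closed intervals only;
\item $(M-3)^{K-1}K!/32^K$ states, if $M\ge4$;
\item $K!/(384\log K)^K$ states, if $M=3$.
\end{enumerate}
For the language of all realizable terms, each bound is multiplied by $K!$.
\end{theorem}

A \emph{context} is a term with a placeholder for one subterm. Suppose that we have $n$ pairs $(\mathcal C_a,\tau_a)$ such that $\mathcal C_b[\tau_a]$ is in the language if and only if $a=b$. Take an accepting run on each $\mathcal C_a[\tau_a]$. The states reached at the roots of the $\tau_a$ are distinct, since otherwise two runs could be spliced. So there are at least $n$ states. In our pairs, $\tau_a$ has $K$ colored points $p_1<\dots<p_K$, and both $\tau_a$ and $\mathcal C_a$ enforce the same information on their time-stamps.

We describe terms by \emph{schedules}, which create points, add edges between live points, and drop points. A schedule with at most $K$ live points at any time can be written as a monotonic special term. Before a point is created, we free a color of the right rank by order-preserving renamings.

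The difficulty is that enforcing an order of fractional parts needs spare colors. We therefore cut $1,\dots,K$ into consecutive \emph{groups} of decreasing size. When $r$ indices remain, the next group has size $\max(1,\lfloor(r-1)/2\rfloor)$. If $e(G)$ is the last index of the group $G$, then
\begin{equation}\label{eq:room}
e(G)+|G|<K\qquad\text{whenever }|G|\ge2 .
\end{equation}
Each group takes at least a quarter of the remaining indices, so the successive values of $r$ sum to at most $4K$. Since $r!\le2^r\,m!\,(r-m)!$, we get $\prod_G|G|!\ge K!/16^K$. As $\prod_G|G|\le2^K$, this gives
\begin{equation}\label{eq:prod}
\prod_G(|G|-1)!\ \ge\ K!/32^K .
\end{equation}

Give each of the $K-1$ gaps between the points $p_i$ an \emph{owner}, one of the two sides \emph{inside} and \emph{outside}. For reals $a_1<\dots<a_K$, identify the $l$-th gap with $(a_l,a_{l+1})$. The tuple $a$ is \emph{admissible} if the following hold.
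\begin{itemize}
\item[(B1)] Its fractional parts are distinct, and $a_{i+1}-a_i<M-1$ for all $i<K$.
\item[(B2)] For each group $G$ and $i\in G$, consider the numbers $a_i+1,a_i+2,\dots$ below $a_{e(G)}$. No $M-1$ consecutive ones all lie in gaps of the same owner.
\end{itemize}
The \emph{code} of $a$ lists the integers $\lfloor a_j-a_i\rfloor$ for all $i<j$ that are consecutive or in the same group. The code determines the cyclic order of the fractional parts within each group. Indeed, for $g<i<j$ in a group, $\{a_i-a_g\}<\{a_j-a_g\}$ holds if and only if $\lfloor a_j-a_g\rfloor=\lfloor a_i-a_g\rfloor+\lfloor a_j-a_i\rfloor$.

\begin{lemma}\label{lem:fool}
If, for some choice of owners, the admissible tuples have $n$ different codes, then $N(K,M)\ge n$.
\end{lemma}
\begin{proof}
Fix an admissible tuple $a$ and give $p_i$ the time $a_i$. We define a graph for each side. For $i\in G$ with $i<e(G)$, the \emph{chain} of $i$ consists of $p_i$ and of one new point for each number in (B2) that lies in a gap of this side. That number is the time of the new point. The edges are as follows.
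\begin{itemize}
\item Consecutive points of a chain are joined by a timing edge $[c,c]$, where $c$ is their difference in time.
\item For $i<j$ in a group, the last point of the chain of $i$ before time $a_j$ is joined to $p_j$. The timing edge carries the interval $(c,c+1)$ that contains their difference in time. If $i$ and $i+1$ are in different groups, $p_i$ is joined to $p_{i+1}$ in the same way.
\item In each gap of this side, successor edges run from $p_l$ to $p_{l+1}$ through the chain points of the gap, in order of time.
\end{itemize}
By (B1) and (B2), all constants are at most $M-1$. The union of the two graphs is a TCW, and the given times realize it. Moreover, each side alone enforces the code of $a$. For each pair $i<j$ in the code, it has a path from $p_i$ to $p_j$ made of edges $[c,c]$ followed by one edge $(c,c+1)$. So any map $\ts$ satisfying its timing edges has $\lfloor\ts(p_j)-\ts(p_i)\rfloor=\lfloor a_j-a_i\rfloor$.

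One side of a group $G$ can be built by a \emph{sweep} in order of time, which keeps the latest point of each chain live. When a point is visited, its incoming edges from within $G$ are added. Their sources are points $p_i$ or latest points of chains, so they are live. If the visited point is a new chain point, the previous point of its chain is then dropped, unless it is some $p_i$. At the end all new chain points are dropped. Besides the points $p_i$, a sweep keeps at most $|G|$ points live, and none if $|G|=1$.

The term $\tau_a$ builds the inside. It sweeps the groups from left to right, creates each $p_i$ when it is reached, and adds the edges between consecutive groups. It never drops any $p_i$. By~\eqref{eq:room} it has at most $K$ live points, and it ends with exactly $p_1,\dots,p_K$, colored $1,\dots,K$.

The context $\mathcal C_a$ builds the outside, taking the groups from right to left. Before sweeping $G$, it adds the edges between $G$ and the next group, and drops the points $p_i$ of later groups except $p_K$. So it has at most $e(G)+1+|G|\le K$ live points while sweeping a group with $|G|\ge2$. At the end it keeps only $p_1$ and $p_K$.

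Thus $\mathcal C_a[\tau_a]$ is monotonic and realizable. If $\mathcal C_b[\tau_a]$ is realizable, a realization has both codes, so $a$ and $b$ have the same code. One tuple per code gives the required pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(1) For $c\in\{0,\dots,M-1\}^{K-1}$, the term creates $p_1,\dots,p_K$ and the timing edges $[c_i,c_i]$ from $p_i$ to $p_{i+1}$. The context adds the same timing edges and the successor edges, and forgets $p_2,\dots,p_{K-1}$. This gives $M^{K-1}$ pairs.

(2) Let the owners of the gaps alternate. Choose the values $\lfloor a_{i+1}-a_i\rfloor$ freely in $\{1,\dots,M-3\}$, and choose any distinct fractional parts. Each gap then has length strictly between $1$ and $M-2$. So the numbers in (B2) skip no gap, and at most $M-2$ of them lie in one gap. Hence the tuple is admissible. The cyclic orders in the groups are arbitrary, so there are at least $(M-3)^{K-1}\prod_G(|G|-1)!$ codes. Apply~\eqref{eq:prod} and Lemma~\ref{lem:fool}.

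(3) Let $b=\lceil\log K\rceil+1\le3\log K$. For $n\ge0$, let the $n$-th \emph{segment} consist of the indices $bn+1,\dots,bn+b$ that are at most $K$. Call its first index a \emph{separator}. The owner of the gap after an index is given by the parity of its segment.

Fix $0<\varepsilon_0<\varepsilon_1<\dots<\frac12$, and give the $n$-th separator the time $n+\varepsilon_n$. Give the other indices of segment $n$ increasing times in $(n+\frac12,n+1)$, with all fractional parts distinct. Then (B1) holds. Let $i$ be in segment $n$ and $m\ge1$, with $a_i+m<a_K$. The number $a_i+m$ lies in a gap of segment $n+m-1$ if $i$ is a separator, and of segment $n+m$ otherwise. So the owners alternate along these numbers, and (B2) holds.

Consider a group with $m$ indices, of which $m'$ are not separators. Their fractional parts can be ordered in any way that is increasing within each segment. This gives at least $m'!/b^{m'}$ linear orders, and so at least $m'!/(m\,b^{m'})$ cyclic orders. The choices in different groups are independent, since we may give later groups larger fractional parts. Now $m'!\ge m!/K^{m-m'}$, there are at most $K/b+1$ separators, and $K^{K/b+1}\le4^K$. By~\eqref{eq:prod}, the number of codes is at least $K!/(128\,b)^K$.

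Finally, suppose that monotonicity is not required. Apply each of the $K!$ permutations of the colors to each pair. In all three families, each side has a path of timing edges from $p_i$ to $p_{i+1}$ for every $i<K$. Timing edges go forward in a TCW, so a term and a context with different permutations never combine to a valid term. The number of pairs is thus multiplied by $K!$.
\end{proof}

Since $(K!)^{1/(K-1)}=\Theta(K)$, Theorems~\ref{thm:upper}, \ref{thm:small} and~\ref{thm:lower} together prove Theorem~\ref{thm:main}.

\section{Tree automata for timed systems}\label{sec:sys}

We now apply Lemma~\ref{lem:glue} to emptiness checking. As in~\cite{AGJK19}, we bound only the tree-width of the untimed part of a behavior.

A \emph{timed system} $\Sys$ has finitely many control states, among them an initial state and some final states. It has a finite set $X$ of clocks and a finite set $\mathcal D$ of stacks and queues. These hold \emph{messages}, each made of a letter and a valuation of $X$ whose entries grow with time like clocks. The set $\Omega$ of \emph{operands} consists of $0$, the clocks $x\in X$, and symbols $\hat x$ for $x\in X$. The operand $\hat x$ is the entry $x$ of the message being read, and is $0$ if none is read. A transition has a source state, a target state, and three more components.
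\begin{itemize}
\item The \emph{operation} does nothing, or writes or reads a given letter on a given stack or queue.
\item The \emph{guard} is a conjunction of tests $y-z\bowtie c$, where $y,z\in\Omega$, ${\bowtie}\in\{<,\le,=,\ge,>\}$, and $c$ is an integer with $|c|<M$.
\item The \emph{update} $R\colon X\to\Omega$ simultaneously gives each clock $x$ the value of $R(x)$. A write stores the updated valuation.
\end{itemize}
A run starts in the initial state with zero clocks and empty storage. It is \emph{accepting} if it ends in a final state with empty storage. This model contains the timed pushdown and multi-stack automata of~\cite{AGK18}, with arbitrary intervals: the age of a stack symbol is recorded by one more clock, reset at each write.

The \emph{behavior} of a run is the graph on its positions $1,\dots,n$, with successor edges and a \emph{data edge} from each write to the matching read. We write $|\Sys|$ for the size of $\Sys$ with constants in binary.

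\begin{theorem}\label{thm:sys}
Given $\Sys$ and $k\ge1$, we can decide whether $\Sys$ has an accepting run whose behavior has tree-width at most $k$ in time
\[
|\Sys|^{O(k)}\cdot2^{O(|\mathcal D|k^2)}\cdot(KM)^{O(K)},\qquad\text{where }K=(k+3)(2|X|+1).
\]
For $k$ in unary, this problem is \textsc{ExpTime}-complete.
\end{theorem}
\begin{proof}
The empty run is checked directly. Pad any other behavior with positions $0$ and $n+1$. They carry dummy transitions into the initial state and out of a final state, and the first one resets all clocks. The behavior has tree-width at most $k$ if and only if the padded graph is denoted by a valid term with $k+3$ colors, two of which are reserved for the dummy positions and never renamed or forgotten. Here data edges take the place of timing edges. We extend the shape automaton on these terms in three steps.

\smallskip\noindent\emph{Transitions.}
The automaton guesses a transition at each leaf and stores it with the color. Fused points must have the same transition. A successor edge must join transitions whose states match. A data edge must join a write and a read of the same letter on the same structure. One bit per color ensures that each write and each read has exactly one data edge.

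\smallskip\noindent\emph{Stacks and queues.}
We follow~\cite[Section~5]{AGK18}. Call the colored points and the gaps of a subterm its \emph{cells}. For each structure, the automaton stores the pairs of cells joined by one of its edges. By (G1) and (G2), a cell containing a point of the subterm is never subdivided, so these sets can be maintained.

Two data edges first occur together at a node $\Add$ or $\oplus$. There, by (G1) and (G2), no end of one lies in the same cell as an end of the other. So the order of the four ends is known. The automaton rejects crossing edges of a stack and nested edges of a queue.

\smallskip\noindent\emph{Time.}
Define the \emph{origin} $o(p,y)\le p$ of an operand $y$ at a position $p$ as follows, where $R_p$ is the update at $p$:
\begin{align*}
o(p,x)&=o(p-1,R_{p-1}(x))&&\text{if }p\ge1,\\
o(p,\hat x)&=o(w,R_w(x))&&\text{if there is a data edge from $w$ to $p$,}\\
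o(p,y)&=p&&\text{in all other cases.}
\end{align*}
Under time-stamps $\ts$, the value of $y$ at $p$ is $\ts(p)-\ts(o(p,y))$. So every test compares the difference between the time-stamps of two origins with a constant.

Replace each bag $B$ of the term by $B^+=\{o(p,y):p\in B,\ y\in\Omega\}\supseteq B$. For a position $q$, the positions at which some operand has origin $q$ form a connected set in the padded graph. Indeed, each of them other than $q$ has an earlier neighbor in this set. Hence the sets $B^+$ form a tree decomposition. Adjacent bags are still nested, and $|B^+|\le K$.

The automaton guesses a total preorder on the \emph{names} $(p,y)\in B\times\Omega$, meant to be the order of their origins. Adjacent nodes must agree, and the names $(p,0)$ must be ordered by $\lhd$. Each defining equation of $o$ is checked as an equivalence of two names. This is done at the edge concerned or, for the third line, at the leaf, where the name $(p,0)$ stands for $p$. By Lemma~\ref{lem:amalg}, the guesses extend to a total preorder on all names. In it the names $(p,0)$ are ordered like the positions, and by induction on $p$ the name $(p,y)$ is equivalent to $(o(p,y),0)$. So the guessed classes are exactly the elements of $B^+$, in their true order.

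Finally, the automaton guesses a profile on these classes, again consistently between adjacent nodes. It checks $\delta\ge0$ at successor edges, and evaluates each guard at its leaf using~\eqref{eq:delta}. By Lemma~\ref{lem:glue}, these checks can succeed if and only if some non-decreasing time-stamps satisfy all guards.

\smallskip
The three steps contribute the three factors in the statement to the number of states, and the shapes are absorbed by the last. Building the automaton and testing emptiness take time polynomial in this number and $|\Sys|$. As $\log M=O(|\Sys|)$, the time is exponential. Hardness holds already for timed pushdown automata~\cite{AAS12}, whose behaviors have tree-width at most $2$.
\end{proof}

\begin{corollary}
Emptiness of $r$-round dense-timed multi-stack pushdown automata is \textsc{ExpTime}-complete, with arbitrary intervals, constants in binary and $r$ in unary.
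\end{corollary}
\begin{proof}
Count the rounds in the control state, as in~\cite[Section~6]{AGK18}. With $n$ stacks, a run then splits into at most $nr$ factors, each using a single stack. Its behavior has tree-width $O(nr)$ by~\cite{MP11}, so Theorem~\ref{thm:sys} applies. Hardness follows from the case of one stack.
\end{proof}

\section{Conclusion}

We have determined the size of tree automata for realizability up to a factor $2^{O(K)}$, for all $K,M\ge2$, for closed and arbitrary intervals, and with or without monotonicity. Open guards therefore leave the tree automata technique polynomial in the maximal constant.

Our lower bounds use points with several timing edges. We have not determined the optimal size for the subclass of \emph{simple} TCWs of~\cite{AGK18}, in which each point has at most one; our upper bounds do apply to it. The constants in the base, and the optimal size of deterministic automata, also remain to be found.

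\begin{thebibliography}{99}
\bibitem{AAS12} P.~A. Abdulla, M.~F. Atig and J.~Stenman. Dense-timed pushdown automata. In \emph{LICS}, 2012.
\bibitem{AGJK19} S.~Akshay, P.~Gastin, V.~Jug\'e and S.~N. Krishna. Timed systems through the lens of logic. In \emph{LICS}, 2019. arXiv:1903.03773.
\bibitem{AGK18} S.~Akshay, P.~Gastin and S.~N. Krishna. Analyzing timed systems using tree automata. \emph{Logical Methods in Computer Science}, 14(2:8), 2018. arXiv:1604.08443.
\bibitem{AGKR20} S.~Akshay, P.~Gastin, S.~N. Krishna and S.~Roychowdhury. Revisiting underapproximate reachability for multipushdown systems. In \emph{TACAS}, 2020. arXiv:2002.05950.
\bibitem{AGKS17} S.~Akshay, P.~Gastin, S.~N. Krishna and I.~Sarkar. Towards an efficient tree automata based technique for timed systems. In \emph{CONCUR}, 2017. arXiv:1707.02297.
\bibitem{AD94} R.~Alur and D.~L. Dill. A theory of timed automata. \emph{Theoretical Computer Science}, 126, 1994.
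\bibitem{Bir92} J.-C. Birget. Intersection and union of regular languages and state complexity. \emph{Information Processing Letters}, 43, 1992.
\bibitem{BD13} M.~Bodirsky and V.~Dalmau. Datalog and constraint satisfaction with infinite templates. \emph{Journal of Computer and System Sciences}, 79, 2013.
\bibitem{CL18} L.~Clemente and S.~Lasota. Binary reachability of timed pushdown automata via quantifier elimination and cyclic order atoms. In \emph{ICALP}, 2018. arXiv:1804.10772.
\bibitem{CL21} L.~Clemente and S.~Lasota. Reachability relations of timed pushdown automata. \emph{Journal of Computer and System Sciences}, 117, 2021. arXiv:2012.15291.
\bibitem{CE12} B.~Courcelle and J.~Engelfriet. \emph{Graph Structure and Monadic Second-Order Logic}. Cambridge University Press, 2012.
\bibitem{MP11} P.~Madhusudan and G.~Parlato. The tree width of auxiliary storage. In \emph{POPL}, 2011.
\bibitem{SS58} D.~Scott and P.~Suppes. Foundational aspects of theories of measurement. \emph{Journal of Symbolic Logic}, 23, 1958.
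\end{thebibliography}

\end{document}
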